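\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\cP}{\mathcal P}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Vhat}{\widehat V}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\bfv}{\boldsymbol v}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{A short proof of the Kobayashi-Hitchin correspondence\\
for doubly periodic monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
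Mochizuki proved that meromorphic doubly periodic monopoles correspond to
polystable parabolic $q$-difference modules of degree $0$. We give a short
proof of this theorem in its full generality. The asymptotic reduction to the
Nahm equations is replaced by two convexity arguments. The first concerns the
eigenvalues of the Higgs field and gives the decay of the curvature. The second
concerns the growth orders of sections and shows that the associated filtered
bundle is good.
\end{abstract}

\section{Introduction}

In \cite{M1}, Mochizuki classified monopoles on the product of a line and a
two-torus in terms of $q$-difference modules. His theorem continues the work of
Simpson \cite{S1,S2} on harmonic bundles, of Charbonneau and Hurtubise
\cite{CH} on singular monopoles, and his own work \cite{M3} on periodic
monopoles. We first recall the statement, and then explain how the proof given
here differs from his.

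\subsection{Meromorphic doubly periodic monopoles}

Let $T=\C_z/(\Z\mu_1+\Z\mu_2)$ be a flat torus, put $M=\R_y\times T$, and fix a
finite set $Z\subset M$. A monopole $(E,h,\nabla,\phi)$ on $M\setminus Z$
consists of a Hermitian bundle, a unitary connection and an anti-Hermitian
endomorphism with $F(\nabla)=*\nabla\phi$. A point of $Z$ is of \emph{Dirac
type} if the instanton obtained by Kronheimer's lift along the Hopf map
$\C^2\to\R^3$ extends smoothly over the origin (see \cite{MY}). The monopole is
\emph{meromorphic} if all points of $Z$ are of Dirac type and $F(\nabla)$ is
bounded for large $|y|$.

\subsection{Mini-complex coordinates}

We use the coordinates of \cite[\S3.1]{M1}. Fix $\lambda\in\C$ with
$\lambda\neq\pm\I\mu_1/|\mu_1|$. Choose $s_1\in\R$ and $g\in\C$ with $|g|=1$ and
$s_1-\lambda\bar\mu_1=g(\mu_1+\lambda s_1)\neq0$. Then $g\lambda\neq1$. Put
$X=M\times(\R_x/\Z)$ and $w=x+\I y$. We make $X$ a flat K\"ahler surface with
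the local holomorphic coordinates $(\xi,\eta)$, or $(u,v)$, given by
\[
 (\xi,\eta)=(z+\lambda\bar w,\;w-\lambda\bar z)=(u+\lambda v,\;gu+v).
\]
Put $U=\exp\bigl(2\pi\I\,u/(\mu_1+\lambda s_1)\bigr)$. For a suitable constant
multiple $t$ of $\operatorname{Im}v$, the pair $(U,t)$ identifies $M$ with the
quotient of $\C^*\times\R$ by
\[
 \gamma(U,t)=(qU,t+1),\qquad
 q=\exp\Bigl(2\pi\I\,
 \frac{\mu_2+\lambda^2\bar\mu_2}{\mu_1+\lambda^2\bar\mu_1}\Bigr).
\]
The sets $\C^*\times\{t\}$ are called \emph{slices}. The functions
$\rho=-\log|U|$ and $t$ are linear on the universal cover $\R^3$ of $M$. Since
$\rho+t\log|q|$ descends to $M$, it is a non-zero multiple of $y$.

The two ends of $M$ correspond to $U\to0$ and $U\to\infty$. When we work on one
end, we replace $(U,q)$ by $(U^{-1},q^{-1})$ and $y$ by $-y$ as needed, so that
$\rho\to+\infty$ and $y\to+\infty$ there.

A \emph{mini-holomorphic bundle} $E$ on an open subset of $M$ is an
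$S^1$-equivariant holomorphic bundle on its preimage in $X$. Its mini-holomorphic
sections are the invariant holomorphic ones. Such a bundle is locally pulled
back from the $U$-plane. Its restrictions $E_t$ to the slices are therefore
holomorphic bundles, related by \emph{scattering maps} along the $t$-lines. A
point of $Z$ is of \emph{Dirac type} for $E$ if the scattering map across it is
meromorphic.

\subsection{Good filtered bundles}

Let $E$ be a mini-holomorphic bundle on $M\setminus Z$ with Dirac type
singularities, and consider one end. A \emph{meromorphic extension} is a
meromorphic structure at $U=0$ on each $E_t$, preserved by the scattering maps
and by $\gamma$. The germs of meromorphic sections form a vector space $V$ over
$\C(\{U\})$ which does not depend on $t$. Pull back by $\gamma$ gives a
bijection $\Phi$ of $V$ with $\Phi(fs)=f(qU)\Phi(s)$. We put
$\Vhat=V\otimes\C(\!(U)\!)$.

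We describe a filtered bundle $\cP_*\Vhat$ by its order function
$\nu(s)=\inf\{a\mid s\in\cP_a\Vhat\}$. The functions which occur are those of
the form
\[
 \nu\Bigl(\sum f_ie_i\Bigr)=\max_i\,(a_i-\ord f_i)
\]
for some basis $(e_i)$ and real numbers $a_i$. We call such a basis
\emph{$\nu$-orthogonal with weights $a_i$}. It keeps this property, with the same
weights, when it is changed by terms of high order. In particular it can be
chosen in $V$.

A family $(\nu_t)_{t\in\R}$ of order functions is \emph{good} if there is a
$\Phi$-invariant decomposition $\Vhat=\bigoplus_{\omega\in\mathbb Q}\Vhat_\omega$
such that
\begin{equation}\label{eq:good}
 \nu_t\Bigl(\sum_\omega s_\omega\Bigr)
 =\max_\omega\bigl(\nu_0(s_\omega)+\omega t\bigr)
 \quad(s_\omega\in\Vhat_\omega),
 \qquad \nu_t(\Phi s)=\nu_{t+1}(s).
\end{equation}
Then $U^l\Phi^k$ preserves the lattice $\{\nu_0\le0\}$ of $\Vhat_{l/k}$. So the
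decomposition is the slope decomposition, and this definition agrees with that
of \cite{M1}.

A \emph{good filtered bundle with Dirac type singularities} $\cP_*E$ is a bundle
$E$ as above, with a meromorphic extension and a good family at each end. For
all but finitely many $t\in[0,1]$ it gives a parabolic bundle $\cP_*E_t$ on
$(\mathbb P^1,\{0,\infty\})$, and one sets
\[
 \deg\cP_*E=\int_0^1\deg(\cP_*E_t)\,dt .
\]
Its \emph{subobjects} are the mini-holomorphic subbundles which are meromorphic
at both ends, with the restricted order functions. Stability and polystability
refer to the slope $\deg/\rank$ of subobjects.

The same data can be recorded on one slice: the module of global sections, the
operator $\Phi$, the lattices on both sides of each point of $Z$, and the two
functions $\nu_0$. This record is called a parabolic $q$-difference module in
\cite[\S1.2--1.3]{M1}. The passage is a change of language which keeps
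subobjects and degrees. As in \cite[\S9]{M1}, we state the theorem in the
geometric language.

\subsection{Main statement}

A Hermitian metric $h$ of $E$ assigns to a holomorphic germ $s$ of $E_t$ at an
end the growth order
\[
 \nu^h_t(s)=\limsup_{U\to0}\ \rho^{-1}\log|s|_h(U,t).
\]
We say that $h$ \emph{induces} $\cP_*E$ if, at both ends and for all $t$, we have
$V=\{s\mid\nu^h_t(s)<\infty\}$ and $\nu_t=\nu_t^h$ on $V$.

\begin{thm}[Mochizuki {\cite[Theorem 9.2]{M1}}]\label{thm:main}
The metric of a meromorphic monopole on $M\setminus Z$ induces a good filtered
bundle with Dirac type singularities. This gives a bijection between the
isomorphism classes of
\begin{itemize}
\item meromorphic monopoles on $M\setminus Z$, and
\item polystable good filtered bundles of degree $0$ with Dirac type
singularities at $Z$, that is, polystable parabolic $q$-difference modules of
degree $0$.
\end{itemize}
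\end{thm}

\subsection{The proof and its relation to earlier work}

We know of no proof other than that of \cite{M1}. It first determines the
asymptotic form of a monopole. This uses a spectral curve, two successive
reductions based on the analysis in \cite{M3,M4}, and a study of approximate
solutions of the Nahm equations. Goodness is deduced from the asymptotic form.
For the converse, initial metrics are assembled from several families of
examples on ramified covers.

We keep the general plan of \cite{M1}, which goes back to Simpson, but we prove
its three main steps differently.
\begin{itemize}
\item The only decay estimate we need is $\nabla_z\phi=O(y^{-2})$. In
\S\ref{sec:decay} we obtain it from the subharmonicity of the partial sums of the
eigenvalues of $\I\phi$ and the integrality of first Chern classes.
\item Goodness needs no further asymptotics. The maximum principle shows that
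$t\mapsto\nu^h_t(s)$ is convex, for $E$ and for its dual, and this forces
\eqref{eq:good} (\S\ref{sec:good}). The slope decomposition comes out of the
argument, so the formal classification of $q$-difference modules is not used.
\item One matrix formula gives the model metric for every good filtered bundle
(\S\ref{sec:model}). It needs no ramified cover, and $q$ may have modulus one or
be a root of unity.
\end{itemize}
In addition, the comparison of degrees reduces to Fubini's theorem
(\S\ref{sec:KH}).

Apart from the definitions and coordinates above, we quote nothing from
\cite{M1,M3,M4}. The general results that we do quote are stated in
\S\ref{subsec:quoted}, and the original proof rests on them as well.
Lemma~\ref{lem:slice}, Theorem~\ref{thm:decay} and Propositions \ref{prop:good},
\ref{prop:model} and \ref{prop:degree} all have counterparts in \cite{M1}. We do
not reprove the finer asymptotic expansions of that paper, which are not part of
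Theorem~\ref{thm:main}.

Several ideas come from elsewhere. The use of $\mathfrak{sl}_2$ in the model
metric is from \cite{S2,M1}. Lemma~\ref{lem:sigma}(i) extends the classical
subharmonicity of $|\phi|$ \cite{JT}, and Lemma~\ref{lem:gap} plays the role of
Simpson's main estimate \cite{S2}. Lemma~\ref{lem:GI} is due to Goldman and
Iwahori \cite{GI}. Recognizing a geodesic of norms by the convexity of the norms
and of their duals is a familiar device of complex interpolation. In geometric
terms, \S\ref{sec:good} shows that $t\mapsto\nu_t$ is a $\Phi$-equivariant
geodesic in a Bruhat-Tits building. For isocrystals, the relation between such
geodesics and slopes is studied in \cite{CN}.

\section{Preliminaries}

We write $\Delta=\sum\del_j^2$, so that subharmonic means $\Delta f\geq0$.
Endomorphisms carry the Hilbert-Schmidt norm. The letters $C$ and $c$ denote
positive constants which may change from line to line.

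\subsection{Curvature of mini-holomorphic bundles}

Let $h$ be a Hermitian metric of a mini-holomorphic bundle $E$. Write its Chern
connection on $X$ as $\nabla+\phi\,dx$, and let $F=F(h)$ be the curvature of this
connection. Put
\[
 G(h)=F_{\xi\bar\xi}+F_{\eta\bar\eta},\qquad K(h)=F_{u\bar u}.
\]
Then $K(h)\,du\wedge d\bar u$ is the curvature of $(E_t,h)$, and $G(h)$ is a
positive multiple of $\I\Lambda F$. Monopoles are the $S^1$-invariant instantons
on $X$, so they are the pairs $(E,h)$ with $G(h)=0$.

For a mini-holomorphic section $s$, the equation $\nabla_{\bar v}s=0$ on $X$ says
that $\nabla_ts$ is a fixed non-zero real multiple of $\I\phi s$. Hence
\begin{equation}\label{eq:scatter}
 \bigl|\del_t\log|s|\bigr|\le C|\phi|.
\end{equation}
If $G(h)=0$, the Bochner formula gives
\begin{equation}\label{eq:bochner}
 \Delta\log|s|\ge0,\qquad \Delta|s|^2=2|\nabla s|^2+2|\phi s|^2 .
\end{equation}

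\begin{lem}\label{lem:slice}
$(1+|\lambda|^2)K(h)=|1-g\lambda|^2\,G(h)
+(\bar g\nabla_z-g\nabla_{\bar z})\phi$.
\end{lem}

\begin{proof}
We have $\del_z=\del_\xi-\bar\lambda\del_{\bar\eta}$ and
$\del_x=\lambda\del_\xi+\del_\eta+\bar\lambda\del_{\bar\xi}+\del_{\bar\eta}$.
Since $F$ has type $(1,1)$ and $\nabla\phi=F(\,\cdot\,,\del_x)$, we get
\[
 \nabla_z\phi=\bar\lambda G+(1+|\lambda|^2)F_{\xi\bar\eta},\qquad
 -\nabla_{\bar z}\phi=\lambda G+(1+|\lambda|^2)F_{\eta\bar\xi}.
\]
Also $\del_u=\del_\xi+g\del_\eta$ and $|g|=1$, so
$K=G+\bar gF_{\xi\bar\eta}+gF_{\eta\bar\xi}$. Now eliminate $F_{\xi\bar\eta}$ and
$F_{\eta\bar\xi}$.
\end{proof}

\begin{cor}\label{cor:Q}
The function $Q=t\rho+\frac12t(t+1)\log|q|$ on $\C^*\times\R$ is harmonic, and
$Q\circ\gamma=Q+\rho$.
\end{cor}

\begin{proof}
Consider the metric $e^{2Q}$ on the trivial line bundle. It has $K=0$. Its Higgs
field is a multiple of $\del_tQ$, which depends only on $y$. So $G=0$ by
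Lemma~\ref{lem:slice}, which means $\Delta Q=0$. The second claim follows from
$\rho\circ\gamma=\rho-\log|q|$.
\end{proof}

\subsection{Subharmonic functions}

\begin{lem}\label{lem:liouville}
Let $f$ be subharmonic on $M\setminus Z$, or on $(M\setminus Z)\times S^1$. If $f$
is bounded above near $Z$ and $f\le o(|y|)$ at both ends, then $f$ is constant.
\end{lem}

\begin{proof}
The missing set has codimension three, so $f$ extends to a subharmonic function.
Apply the maximum principle to $f-\epsilon|y|$ on $\{y\ge0\}$ and on
$\{y\le0\}$, and let $\epsilon\to0$. We find that $f$ attains its supremum on
$\{y=0\}$. The strong maximum principle gives the claim.
\end{proof}

\subsection{Results quoted from the literature}\label{subsec:quoted}

\paragraph{(A) Regularity of instantons}
(\cite{U}, \cite[\S2.3]{DK}). If an instanton on a unit ball of $\R^4$ satisfies
$|F|\le C$, then each covariant derivative of $F$ at the centre is bounded in
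terms of its order, $C$ and the rank.

\paragraph{(B) Dirac type singularities}
(\cite{MY}). A monopole is of Dirac type at a point $P$ if and only if
$|\phi|=O(d_P^{-1})$, where $d_P$ is the distance to $P$. In this case
$|\nabla\phi|=O(d_P^{-2})$, and the mini-holomorphic bundle is of Dirac type.
Conversely, a mini-holomorphic bundle of Dirac type has near $P$ a monopole
metric $h$ of Dirac type, namely a sum of Dirac monopoles. Another monopole
metric on this bundle is of Dirac type if and only if it is mutually bounded with
$h$ near $P$. In the last statement, ``only if'' is Hartogs' theorem on $\C^2$,
and ``if'' is a special case of the growth criterion \cite[Theorem 1.2]{MY}.

\paragraph{(C) Acceptable bundles on curves}
(\cite[\S10]{S1}, \cite[\S3, \S6]{S2}; for (C1) see also
\cite[Theorems 1.3 and 1.13]{FFO}). A Hermitian holomorphic bundle on a punctured
disc is \emph{acceptable} if its curvature is $O(\rho^{-2})$ with respect to
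$|dU/U|^2$.
\begin{itemize}
\item[(C1)] For an acceptable bundle, the germs of finite growth order define a
meromorphic structure $V$, and the growth order is an order function. If $(e_i)$
is an orthogonal basis of $V$ with weights $a_i$, the Gram matrix of the sections
$|U|^{a_i}e_i$ lies between $\rho^{-C}$ and $\rho^{C}$ for large $\rho$.
\item[(C2)] Let a bundle on $\C^*$ be acceptable at $0$ and $\infty$, and let $E'$
be a holomorphic subbundle with the induced metric. Then
$\frac{\I}{2\pi}\int\Tr F(E')$ equals the parabolic degree of $E'$ if $E'$ is
meromorphic at both points, and equals $-\infty$ otherwise.
\end{itemize}

\paragraph{(D) The Donaldson-Uhlenbeck-Yau-Simpson theorem in infinite volume}
(\cite[Theorem 2.5 and Proposition 2.8]{M2}). Let $X'$ be a connected K\"ahler
manifold with a holomorphic isometric $S^1$-action. Let $\varphi>0$ be an
invariant integrable function. Assume that
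\begin{itemize}
\item[(D1)] bounded subharmonic functions on $X'$ are harmonic;
\item[(D2)] for each $B>0$ there is $C(B)$ such that every bounded $f\ge0$ with
$\Delta f\ge-B\varphi$ satisfies $\sup f\le C(B)(1+\int f\varphi)$.
\end{itemize}
Let $(E,h_0)$ be an equivariant Hermitian holomorphic bundle with
$|\Lambda F(h_0)|=O(\varphi)$. Assume that it is \emph{analytically stable}: the
number $(\rank E')^{-1}\int\I\Tr\Lambda F(h_0|_{E'})$ is smaller for each
invariant saturated subsheaf $0\ne E'\ne E$ than for $E$. Then there is an
invariant metric $h$, mutually bounded with $h_0$, such that $\det h=\det h_0$ and
$\Lambda F(h)$ is pointwise scalar. If $F(h_0)$ and $\dbar\Lambda F(h_0)$ are
bounded on an invariant end of bounded geometry, then $F(h)$ is bounded there.

\section{Asymptotic behaviour of monopoles}\label{sec:decay}

\subsection{Statement}

\begin{thm}\label{thm:decay}
A monopole with bounded curvature on an end of $M$ satisfies
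$|\nabla_z\phi|=O(y^{-2})$. Hence $K(h)=O(y^{-2})$, by Lemma~\ref{lem:slice}.
\end{thm}

In this section $y$ is large, and constants depend only on the monopole. We write
$\av f(y)$ for the mean of $f$ over $\{y\}\times T$, and $\nabla_j$ for the
derivatives in Euclidean coordinates. Put $\psi=\I\phi$. Then $\psi$ is
Hermitian, $\nabla\psi$ is bounded, and $\sum\nabla_j^2\psi=0$ by the Bianchi
identity. Let $\alpha_1\ge\dots\ge\alpha_r$ be the eigenvalues of $\psi$, and put
\[
 \sigma_k=\alpha_1+\dots+\alpha_k,\qquad f_k=\av{\sigma_k}\qquad(0\le k\le r).
\]

\subsection{Eigenvalues of the Higgs field}

\begin{lem}\label{lem:sigma}
Let $p_k$ denote the orthogonal projection onto the span of orthonormal
eigenvectors for $\alpha_1,\dots,\alpha_k$.
\begin{itemize}
\item[\rm(i)] The function $\sigma_k$ is Lipschitz and subharmonic, and
$d\sigma_k=\Tr(p_k\nabla\psi)$ almost everywhere.
\item[\rm(ii)] Suppose that $\alpha_k-\alpha_{k+1}\ge\delta>0$ on $I\times T$ for
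an interval $I$. Then there is a constant $d\in\frac{2\pi}{\Vol T}\Z$ such that
\[
 |f_k'-d|\le\av{|\nabla p_k|^2}\le f_k''/\delta\qquad\text{on }I.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) The number $\sigma_k$ is the maximum of $\Tr(p\psi)$ over the orthogonal
projections $p$ of rank $k$. So $\sigma_k$ is Lipschitz. Extend $p_k$ from a point
$P$ to a field $p$ by radial parallel transport. Then $\Tr(p\psi)$ is smooth and
touches $\sigma_k$ from below at $P$. At $P$ its differential is
$\Tr(p_k\nabla\psi)$ and its Laplacian is $\Tr(p_k\sum\nabla_j^2\psi)=0$. This
proves (i).

(ii) Now $p_k$ is smooth. In an orthonormal eigenbasis of $\psi$, the two diagonal
blocks of $\nabla p_k$ vanish. Differentiating $[\psi,p_k]=0$ gives
\begin{equation}\label{eq:dp}
 (\alpha_i-\alpha_j)(\nabla p_k)_{ij}=(\nabla\psi)_{ij}\qquad(i\le k<j).
\end{equation}
Therefore
$\Delta\sigma_k=\sum_j\Tr(\nabla_jp_k\,\nabla_j\psi)\ge\delta|\nabla p_k|^2$,
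which gives the second inequality. Let $1,2$ be the directions of $T$. The
curvature of the image of $p_k$ along $T$ has trace
$\Tr(p_kF_{12})+\Tr(p_k[\nabla_1p_k,\nabla_2p_k])$. Its integral over
$\{y\}\times T$ lies in $2\pi\I\Z$ and is independent of $y\in I$. By the
Bogomolny equation, $\I\Tr(p_kF_{12})=\pm\del_y\sigma_k$. This gives the first
inequality.
\end{proof}

By (i), $f_k$ is convex and Lipschitz. We use right derivatives, and put
\[
 \beta_k=\lim_{y\to\infty}f_k',\qquad m_k=\beta_k-f_k',\qquad
 b_k=\beta_k-\beta_{k-1}.
\]
Each $m_k$ is non-negative and decreases to $0$. We have $m_0=0$, and $m_r=0$
because $\Tr\psi$ is harmonic.

\begin{lem}\label{lem:lines}
There are affine functions $\ell_i(y)$ of slope $b_i$ such that
$\alpha_i-\ell_i\to0$ uniformly as $y\to\infty$. Call $k$ a \emph{break} if
$k\in\{0,r\}$ or $\ell_k\neq\ell_{k+1}$. If $k$ is a break, then $m_k$ and
$f_k-\sum_{i\le k}\ell_i$ are $O(e^{-cy})$.
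\end{lem}

\begin{proof}
Suppose first that $\alpha_k-\alpha_{k+1}\ge\delta>0$ for all large $y$. Since
$f_k''$ is integrable, the constant $d$ of Lemma~\ref{lem:sigma} equals $\beta_k$.
So $\delta m_k\le-m_k'$. Thus $m_k$ decays exponentially, and $f_k-\beta_ky$
converges exponentially fast.

Since $\sigma_k-f_k$ is bounded, $\alpha_k=b_ky+o(y)$. Hence $f_k-\beta_ky$
converges if $b_k>b_{k+1}$, and it is constant if $k=0$ or $r$. Between two
consecutive such indices, $k\mapsto f_k-\beta_ky$ is concave. So every
$f_k-\beta_ky$ is bounded below. It is non-increasing in $y$, so it has a limit
$c_k$.

The translates of $\sigma_k-\beta_ky-c_k$ towards infinity are uniformly bounded
and uniformly Lipschitz. Any limit of them is a bounded subharmonic function on
$M$ with mean $0$ on each torus, so it vanishes by Lemma~\ref{lem:liouville}.
Thus we can take $\ell_k=b_ky+c_k-c_{k-1}$. The first paragraph now applies to
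every break other than $0$ and $r$, and for these two the claim is trivial.
\end{proof}

\subsection{Two estimates for the energy}

Let $\Omega$ be the endomorphism which acts by $b_i$ on the eigenvectors of $\psi$
for $\alpha_i$. With $b_{r+1}=0$ we have $\Omega=\sum_k(b_k-b_{k+1})p_k$, so
$\Omega$ is smooth. Put
\[
 \Xi=\nabla\psi-\Omega\,dy,\qquad J=|\Xi|^2+y^{-4}.
\]
The function $J$ is bounded. Since $\nabla_z\psi=\Xi(\del_z)$, it is enough to
prove that $J=O(y^{-4})$.

\begin{lem}\label{lem:mean}
Let $0<\epsilon\le\sup J^{1/4}$. If $J\le\epsilon^4$ on
$\{|y-y_1|\le1/\epsilon\}$, then
\[
 \max_{y=y_1}J\le C\epsilon\int_{y_1-1/\epsilon}^\infty\av J\,dy .
\]
\end{lem}

\begin{proof}
On $X$, the covariant derivative of an invariant endomorphism in the direction $x$
is $\ad\phi$. So by (A), $(\ad\psi)^n\nabla\psi$ and $(\ad\psi)^n\nabla^2\psi$ are
bounded for every $n$. Let $b_k>b_{k+1}$ and $p=p_k$. On the blocks which are
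off-diagonal with respect to $p$, the inverse of $\ad\psi$ is $O(y^{-1})$. Hence
$[p,\nabla\psi]$ and $[p,\nabla^2\psi]$ are $O(y^{-4})$. We have
\[
 [\psi,\nabla_jp]=[p,\nabla_j\psi],\qquad
 [\psi,\nabla_j^2p]=[p,\nabla_j^2\psi]+2[\nabla_jp,\nabla_j\psi].
\]
So $\nabla_jp$ and the off-diagonal blocks of $\nabla_j^2p$ are $O(y^{-4})$. The
diagonal blocks of $\nabla_j^2p$ are $O(|\nabla p|^2)$ because $p^2=p$. Thus
$[\Omega,\nabla\psi]$ and $\nabla_j^2\Omega$ are $O(y^{-4})$.

Differentiating $\sum\nabla_j^2\psi=0$ and using the Bogomolny equation, we get
\[
 \sum_j\nabla_j^2\nabla_a\psi
 =(\ad\psi)^2\nabla_a\psi+2\sum_j[F_{ja},\nabla_j\psi].
\]
The last term is a linear combination of commutators of components of
$\nabla\psi$. Substitute $\nabla\psi=\Xi+\Omega\,dy$ and use $[\psi,\Omega]=0$.
This gives
\[
 \sum_j\nabla_j^2\,\Xi=(\ad\psi)^2\,\Xi+O(J).
\]
The operator $(\ad\psi)^2$ is non-negative, so $\Delta J\ge-CJ^{3/2}$.

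On the given region we therefore have $\Delta J\ge-C\epsilon^2J$. Lift $J$ to
$\R^3$. By the mean value inequality, its value at a point with $y=y_1$ is at most
$C\epsilon^3$ times its integral over the ball of radius $1/\epsilon$ about that
point. This ball covers each point of $M$ at most $C\epsilon^{-2}$ times.
\end{proof}

\begin{lem}\label{lem:energy}
Put $H=\frac12\sum_i(\alpha_i-\ell_i)^2$. Then
\[
 \int_{y_0}^\infty(y-y_0)\av J\,dy\le\av H(y_0)+Cy_0^{-2}.
\]
\end{lem}

\begin{proof}
With $\ell_{r+1}=0$ we have
\[
 H=\tfrac12|\psi|^2-\sum_k(\ell_k-\ell_{k+1})\sigma_k+\tfrac12\sum_i\ell_i^2 .
\]
Only breaks contribute to the middle sum, so all terms are smooth. Using
$\frac12\Delta|\psi|^2=|\nabla\psi|^2$ and
$\sum_k(b_k-b_{k+1})\del_y\sigma_k=\Tr(\Omega\nabla_y\psi)$, we obtain
\[
 \av H''=\av{|\Xi|^2}-\zeta,\qquad
 \zeta=\sum_{0<k<r}(\ell_k-\ell_{k+1})f_k''\ge0 .
\]
For a break $k$ we have $\int_y^\infty f_k''=m_k(y)=O(e^{-cy})$. Hence
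$\zeta_1(y_0)=\int_{y_0}^\infty(y-y_0)\zeta\,dy$ decays exponentially. The
function $\av H+\zeta_1$ tends to $0$ and has second derivative
$\av{|\Xi|^2}\geq0$. So its value at $y_0$ is
$\int_{y_0}^\infty(y-y_0)\av{|\Xi|^2}\,dy$. The term $y^{-4}$ of $J$ contributes
at most $y_0^{-2}$.
\end{proof}

In particular $\av J$ is integrable. By Lemma~\ref{lem:mean} with
$\epsilon=\sup J^{1/4}$, we conclude that $J\to0$ as $y\to\infty$.

\subsection{Proof of Theorem \ref{thm:decay}}

The idea of the next lemma is that a gap between eigenvalues which is much larger
than $|\Xi|^{1/2}$ can never close.

\begin{lem}\label{lem:gap}
If $\epsilon$ is small enough and $J\le\epsilon^4$ on $\{y\ge y_0\}$, then
$|\alpha_i-\ell_i|\le C\epsilon$ on $\{y=y_0\}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sigma}(i), $d\sigma_k-\beta_k\,dy=\Tr(p_k\Xi)$. So for
$y\ge y_0$ we have $m_k\le C\epsilon^2$, and each $\alpha_i$ oscillates by at most
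$C\epsilon^2$ on $\{y\}\times T$.

Suppose that $k$ is not a break, and put $\delta(y)=\av{\alpha_k-\alpha_{k+1}}$.
Then $\delta(y)\to0$, and
\[
 \delta'=m_{k-1}-2m_k+m_{k+1}\ge-2m_k .
\]
We claim that $\delta_0=\delta(y_0)$ is at most $C\epsilon$. We may assume
$\delta_0\ge\epsilon$. Let $y_1>y_0$ be the first point where
$\delta=\delta_0/2$. If $\epsilon$ is small, then
$\alpha_k-\alpha_{k+1}\ge\delta_0/4$ on $[y_0,y_1]\times T$. Since $\Omega$ is
diagonal in an eigenbasis of $\psi$, \eqref{eq:dp} gives
$|\nabla p_k|\le4|\Xi|/\delta_0\le4\epsilon$ there.

The constant $d$ of Lemma~\ref{lem:sigma}(ii) for $[y_0,y_1]$ therefore satisfies
$|d-\beta_k|\le C\epsilon^2$. It lies in a fixed discrete set, so $d=\beta_k$ if
$\epsilon$ is small. The same lemma now gives $\delta_0m_k/4\le-m_k'$ on
$[y_0,y_1]$. Hence
\[
 \frac{\delta_0}2\le2\int_{y_0}^{y_1}m_k\,dy
 \le\frac{8\,m_k(y_0)}{\delta_0}\le\frac{C\epsilon^2}{\delta_0},
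\]
which proves the claim.

Let $k<k'$ be consecutive breaks. On $\{y=y_0\}$, the functions $\alpha_i-\ell_i$
with $k<i\le k'$ differ from each other by $O(\epsilon)$. By
Lemma~\ref{lem:lines}, the mean of their sum is $O(e^{-cy_0})$. This is
$O(\epsilon)$, because $y_0^{-4}\le\epsilon^4$. The lemma follows.
\end{proof}

Since $J\to0$, we can choose $\epsilon$ and $y_0$ as in Lemma~\ref{lem:gap}. Lemmas
\ref{lem:energy} and \ref{lem:gap} give
$\int_{y_0}^\infty(y-y_0)\av J\,dy\le C\epsilon^2$. For any $L>0$,
Lemma~\ref{lem:mean} then gives
\[
 J\le C\epsilon^4/L\qquad\text{on }\{y\ge y_0+(L+1)/\epsilon\}.
\]
Here $C$ does not depend on $\epsilon$, $y_0$ or $L$. Take $L=16C$. Then the
hypothesis of Lemma~\ref{lem:gap} holds for $\epsilon/2$ and
$y_0+(L+1)/\epsilon$. By induction, $J\le(2^{-n}\epsilon)^4$ for
$y\ge y_0+2^n(L+1)/\epsilon$. Thus $J=O(y^{-4})$. \qed

\section{Prolongation to good filtered bundles}\label{sec:good}

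\subsection{Statement}

Consider a monopole with bounded curvature on an end. By
Theorem~\ref{thm:decay}, each $(E_t,h)$ is acceptable. By (C1), it has a
meromorphic structure and an order function $\nu_t=\nu_t^h$. Since $|\phi|=O(y)$,
\eqref{eq:scatter} shows that the scattering maps preserve finiteness of the
growth order. So we obtain a meromorphic extension $V$. The invariance of $h$
under $\gamma$ gives $\nu_t(\Phi s)=\nu_{t+1}(s)$.

\begin{prop}\label{prop:good}
The family $(\nu_t)$ is good.
\end{prop}

\subsection{Convexity of growth orders}

\begin{lem}\label{lem:convex}
For $0\ne s\in V$, the function $t\mapsto\nu_t(s)$ is convex.
\end{lem}

\begin{proof}
Suppose that $\nu_t(s)<a+\omega t$ for $t=t_0$ and $t=t_1$, where $a,\omega\in\R$.
On the region $\{\rho\ge\rho_0,\ t_0\le t\le t_1\}$, with $\rho_0$ large, consider
\[
 f=\log|s|-a\rho-\omega Q .
\]
It is subharmonic by \eqref{eq:bochner} and Corollary~\ref{cor:Q}. Since
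$Q=t\rho+O(1)$, it is bounded above on the boundary. By \eqref{eq:scatter},
$f\le C\rho$ on the region. Choose a constant $C_1$ such that $\rho^2-C_1t^2$ is
harmonic. Apply the maximum principle to $f-\epsilon(\rho^2-C_1t^2)$ and let
$\epsilon\to0$. We find that $f$ is bounded above. So $\nu_t(s)\le a+\omega t$ for
all $t\in[t_0,t_1]$.
\end{proof}

\begin{lem}[\cite{GI}]\label{lem:GI}
Any two order functions $\nu,\nu'$ have a common orthogonal basis.
\end{lem}

\begin{proof}
On non-zero vectors, $\nu-\nu'$ is bounded and takes values in finitely many
cosets of $\Z$. So it attains its maximum at some $e_1$. By rescaling a suitable
coordinate for a $\nu$-orthogonal basis, we get a linear form $l$ with $l(e_1)=1$
and $\nu(l(s)e_1)\le\nu(s)$ for all $s$. By the choice of $e_1$, the same
inequality holds for $\nu'$. Thus $\ker l$ is an orthogonal complement to $e_1$
for both functions, and we use induction on the dimension.
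\end{proof}

\subsection{Proof of Proposition \ref{prop:good}}

Let $n\ge1$, and let $(e_i)$ be a basis of $V$ which is orthogonal for $\nu_{-n}$
and $\nu_n$. Define $a_i$ and $\omega_i$ by $\nu_t(e_i)=a_i+\omega_it$ for
$t=\pm n$. By (C1), the dual frame satisfies $\nu_t(e_i^\vee)=-a_i-\omega_it$ for
$t=\pm n$. Lemma~\ref{lem:convex}, applied to the monopole and to its dual, gives
\[
 \nu_t(e_i)\le a_i+\omega_it,\qquad
 \nu_t(e_i^\vee)\le-a_i-\omega_it\qquad(|t|\le n).
\]
For $s=\sum f_ie_i$ we have $|s|\le\sum|f_i||e_i|$ and $|f_i|\le|e_i^\vee||s|$.
Hence $\nu_t(s)=\max_i(a_i+\omega_it-\ord f_i)$ for $|t|\le n$.

Let $\pi^n_\omega$ be the projection of $\Vhat$ onto the span of the $e_i$ with
$\omega_i=\omega$, along the other $e_i$. We have shown that
\begin{equation}\label{eq:finite}
 \nu_t(s)=\max_\omega\bigl(\nu_0(\pi^n_\omega s)+\omega t\bigr)
 \qquad(s\in\Vhat,\ |t|\le n).
\end{equation}
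The finite set $\{\omega_i\}$ is the set of all slopes of the functions
$t\mapsto\nu_t(s)$ on $[-1,1]$. So it does not depend on $n$.

Let $m\ge n$. For $|t|\le n$, \eqref{eq:finite} gives
\[
 \nu_0(\pi^m_{\omega'}\pi^n_\omega s)+\omega't
 \le\nu_t(\pi^n_\omega s)\le\nu_0(s)+\omega t .
\]
Taking $t=\pm n$, we get
$\nu_0(\pi^m_{\omega'}\pi^n_\omega s)\le\nu_0(s)-n|\omega-\omega'|$. Since
\[
 \pi^m_\omega-\pi^n_\omega=\sum_{\omega'\ne\omega}
 \bigl(\pi^m_\omega\pi^n_{\omega'}-\pi^m_{\omega'}\pi^n_\omega\bigr),
\]
the sequence $(\pi^n_\omega)_n$ converges $U$-adically. The limits are the
projections of a decomposition $\Vhat=\bigoplus\Vhat_\omega$, and they satisfy
\eqref{eq:finite} for all $t\in\R$. This is the first formula of \eqref{eq:good}.

It follows that a non-zero $s$ lies in $\Vhat_\omega$ exactly when
$t\mapsto\nu_t(s)$ is affine of slope $\omega$. As $\nu_t(\Phi s)=\nu_{t+1}(s)$, we
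get $\Phi\Vhat_\omega=\Vhat_\omega$. For such an $s$, the numbers
$\nu_0(\Phi^js)=\nu_0(s)+j\omega$ lie in finitely many cosets of $\Z$. So $\omega$
is rational. \qed

\section{Initial metrics}\label{sec:model}

\subsection{Statement}

\begin{prop}\label{prop:model}
On each end, a good filtered bundle is induced by a metric $h_0$ with the
following properties.
\begin{itemize}
\item $F(h_0)$ is bounded, and $K(h_0)=O(y^{-2})$.
\item $G(h_0)$ and its first covariant derivatives on $X$ are $O(e^{-cy})$.
\end{itemize}
\end{prop}

\subsection{The leading term of $\Phi$}

Choose a $\nu_0$-orthogonal basis $\hat{\boldsymbol e}=(\hat e_i)$ with weights
$a_i$ and with $\hat e_i\in\Vhat_{\omega_i}$. In this section $a$ and $\omega$
denote the diagonal matrices with entries $a_i$ and $\omega_i$. Write
$\Phi\hat{\boldsymbol e}=\hat{\boldsymbol e}A$.

By \eqref{eq:good}, the basis $\Phi\hat{\boldsymbol e}$ is $\nu_0$-orthogonal with
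weights $a_i+\omega_i$. So the matrix $U^{-a}AU^{a+\omega}$ and its inverse contain
only non-negative real powers of $U$. Its constant term $A_0$ is therefore
invertible. The entry $(A_0)_{ij}$ vanishes unless $\omega_i=\omega_j$ and
$a_i-a_j-\omega_j\in\Z$. Fix a value of $\log q$, and put $R=A_0q^a$ and
$D=e^{2\pi\I a}$. Then
\begin{equation}\label{eq:DR}
 [R,\omega]=0,\qquad DRD^{-1}=e^{2\pi\I\omega}R .
\end{equation}

Let $\boldsymbol e$ be a basis of $V$ which agrees with $\hat{\boldsymbol e}$ to
high order. For $|t|\le1$ it is $\nu_t$-orthogonal with weights $a_i+\omega_it$. The
multivalued mini-holomorphic frame $\bff=\boldsymbol e\,U^a$ has monodromy $D$
around $U=0$, and
\begin{equation}\label{eq:Phi}
 \Phi\bff=\bff\,(1+\delta)R\,U^{-\omega},\qquad
 \delta_{ij}=O\bigl(|U|^{c+|\omega_i-\omega_j|}\bigr).
\end{equation}
Here each $\delta_{ij}$ is a real power of $U$ times a convergent series. The bound
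for $\omega_i=\omega_j$ comes from the definition of $A_0$. The bound for
$\omega_i\neq\omega_j$ holds because $A_{ij}=0$ and the order of approximation is
high.

\begin{lem}\label{lem:linear}
There are a factorization $R=R_0e^{S}e^{N}$ and a Hermitian inner product on $\C^r$
with the following properties.
\begin{itemize}
\item $R_0$ and $D$ are unitary, and $\omega$ and $S$ are self-adjoint.
\item $\omega$, $S$ and $N$ commute with each other and with $R_0$ and $D$.
\item $W=[N^*,N]$ satisfies $[W,N]=-2N$.
\end{itemize}
\end{lem}

\begin{proof}
There is a unique factorization into commuting factors in which $R_0$ is
diagonalizable with eigenvalues of modulus one, $S$ is diagonalizable with real
eigenvalues, and $N$ is nilpotent. By \eqref{eq:DR} and uniqueness, all three
commute with $\omega$, the matrix $D$ commutes with $S$ and $N$, and
$DR_0D^{-1}=e^{2\pi\I\omega}R_0$. So every element of the group generated by $R_0$
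and $D$ has the form $e^{2\pi\I l\omega}R_0^mD^n$. Hence the closure $\mathcal G$ of
this group is compact.

On each joint eigenspace of $\omega$ and $S$, construct the Jordan form of $N$ using
$\mathcal G$-invariant complements. The eigenspace becomes
$\bigoplus_nP_n\otimes\operatorname{Sym}^n\C^2$, where $\mathcal G$ acts on $P_n$ and
$N$ acts as the lowering operator on $\operatorname{Sym}^n\C^2$. Take a
$\mathcal G$-invariant inner product on $P_n$ and an $SU(2)$-invariant one on
$\operatorname{Sym}^n\C^2$, and make all summands orthogonal.
\end{proof}

\subsection{Proof of Proposition \ref{prop:model}}

The constant forms $\dbar t$ and $\dbar y$ on $X$ are linearly independent, because
the first is a multiple of $d\bar v$ and the second is not. So there are functions
$\theta\in t+\C y$ and $Y\in\R_{>0}\,y$ such that
\begin{equation}\label{eq:orth}
 \dbar\theta\perp\dbar Y,\qquad|\dbar\theta|=|\dbar Y|.
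\end{equation}
For bounded $t$ and large $\rho$, define a metric $h_1$ by
\[
 |\bff\bfv|_{h_1}=|\Theta\bfv|\quad(\bfv\in\C^r),\qquad
 \Theta=e^{Q\omega+tS}\,Y^{W/2}\,e^{\theta N}.
\]
It is single valued around $U=0$, since $D$ is unitary and commutes with $\Theta$.
The ratio of $|\Theta\bfv|$ to $|e^{t\rho\omega}\bfv|$ lies between $\rho^{-C}$ and
$\rho^C$. So $h_1$ induces $V$ and $\nu_t$ for $|t|\le1$.

In the unitary frame $\bff\Theta^{-1}$, the Chern connection has the form $B^*-B$,
where
\[
 B=\dbar\Theta\cdot\Theta^{-1}
 =\omega\,\dbar Q+S\,\dbar t+Y^{-1}\bigl(\tfrac12W\,\dbar Y+N\,\dbar\theta\bigr).
\]
Using $[W,N]=-2N$ and $[N^*,N]=W$, we find
\begin{multline*}
 F(h_1)=2\omega\,\dbar\del Q
 +Y^{-2}\,W\bigl(\del Y\wedge\dbar Y-\del\bar\theta\wedge\dbar\theta\bigr)\\
 +2Y^{-2}\bigl(N\,\del Y\wedge\dbar\theta+N^*\,\del\bar\theta\wedge\dbar Y\bigr).
\end{multline*}
The first term is constant, vanishes on slices, and is killed by $\Lambda$ because
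$Q$ is harmonic. The other terms are $O(y^{-2})$, and they are killed by $\Lambda$
because of \eqref{eq:orth}. Thus $G(h_1)=0$, $K(h_1)=O(y^{-2})$, and $F(h_1)$ is
bounded.

It remains to make the metric invariant under $\gamma$. By Corollary~\ref{cor:Q},
$\Theta\circ\gamma=\Theta\,e^{\rho\omega+S+N}$. This differs from
$\Theta RU^{-\omega}$ by a unitary factor on the left. So \eqref{eq:Phi} gives
\[
 |\bff(1+\delta)\bfv|_{\gamma^*h_1}=|\bff\bfv|_{h_1}.
\]
In the frame $\bff\Theta^{-1}$, the automorphism $1+\delta$ has the matrix
$1+\Theta\delta\Theta^{-1}$. By \eqref{eq:Phi}, the matrix $\Theta\delta\Theta^{-1}$
and all its Euclidean derivatives are $O(e^{-cy})$ for $|t|\le1$. Hence so is the
matrix of $\gamma^*h_1-h_1$.

Take a smooth function $\chi(t)$ with values in $[0,1]$, equal to $1$ near $t=0$ and
to $0$ near $t=1$. On $0\le t\le1$ put
\[
 h_0=\chi\,\gamma^*h_1+(1-\chi)h_1 .
\]
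This defines a smooth metric on the end of $M$. The form $B$ and its derivatives
are $O(y)$. So $F(h_0)-F(h_1)$ and its covariant derivatives decay exponentially,
and $h_0$ has the required properties. \qed

\section{Kobayashi-Hitchin correspondence}\label{sec:KH}

\subsection{Degree of subbundles}

Let $\cP_*E$ be a good filtered bundle with Dirac type singularities. Call a metric
$h$ of $E$ \emph{admissible} if it induces $\cP_*E$, is a monopole metric of Dirac
type near $Z$, and satisfies $G(h)\in L^1$ and $K(h)=O(y^{-2})$ at the ends. Then
$K(h)$ is integrable on $M$, by Lemma~\ref{lem:slice} and (B).

\begin{prop}\label{prop:degree}
There is a constant $c_0>0$ with the following property. Let $h$ be admissible, and
let $E'\subset E$ be a mini-holomorphic subbundle with the induced metric $h'$. Then
$\int_M\Tr G(h')$ equals $c_0\deg\cP_*E'$ if $E'$ is meromorphic at both ends, and
equals $-\infty$ otherwise.
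\end{prop}

\begin{proof}
Let $p$ be the orthogonal projection onto $E'$. The Chern-Weil formulas are
\begin{equation}\label{eq:CW}
\begin{aligned}
 \Tr G(h')&=\Tr(pG(h))-|\nabla_{\bar\xi}p|^2-|\nabla_{\bar\eta}p|^2,\\
 \Tr K(h')&=\Tr(pK(h))-|\nabla_{\bar u}p|^2,
\end{aligned}
\end{equation}
with derivatives taken on $X$. Both functions have integrable positive part, so
Fubini's theorem applies to them.

Apply Lemma~\ref{lem:slice} to $(E',h')$, take the trace, and integrate over a torus
$\{y\}\times T$ disjoint from $Z$. The term containing $\phi$ is a derivative along
$T$, so its integral vanishes. Now integrate in $y$, and compute $\int_M\Tr K(h')$
slice by slice. We obtain
\[
 \int_M\Tr G(h')
 =c_0\int_0^1\Bigl(\frac{\I}{2\pi}\int_{\C^*}\Tr F(E'_t,h')\Bigr)dt .
\]
The scattering maps preserve $E'$ and $V$. So at each end, $E'_t$ is meromorphic
either for all $t$ or for none. The claim follows from (C2).
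\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Polystability}

Let $(E,h,\nabla,\phi)$ be a meromorphic monopole. By (B) and
Proposition~\ref{prop:good}, $h$ induces a good filtered bundle $\cP_*E$ with Dirac
type singularities. By Theorem~\ref{thm:decay}, $h$ is admissible. Since $G(h)=0$,
Proposition~\ref{prop:degree} and \eqref{eq:CW} show that $\deg\cP_*E=0$ and that
every subobject $E'$ has degree at most $0$.

If $E'$ has degree $0$, then $p$ is holomorphic on $(M\setminus Z)\times S^1$. It is
self-adjoint, so it is parallel. Thus $E=E'\oplus E'^\perp$ is a sum of monopoles,
which are meromorphic by (B), and $\cP_*E$ splits accordingly. By induction on the
rank, $\cP_*E$ is polystable.

\subsubsection{Uniqueness}

Let $s:\cP_*E_1\to\cP_*E_2$ be an isomorphism between the filtered bundles of two
meromorphic monopoles. It is a mini-holomorphic section of the monopole
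$\operatorname{Hom}(E_1,E_2)$, so $\log|s|$ is subharmonic. By (B), $|s|$ is bounded
near $Z$.

At each end, (C1) gives $\rho^{-1}\log|s|\to0$ on every slice. By
\eqref{eq:scatter}, the functions $\rho^{-1}\log|s|$ are uniformly Lipschitz in
$t\in[0,1]$, so the convergence is uniform in $t$. Lemma~\ref{lem:liouville} shows
that $|s|$ is constant. By \eqref{eq:bochner}, $s$ is parallel and intertwines the
Higgs fields. Then $s(s^*s)^{-1/2}$ is an isomorphism of monopoles.

\subsubsection{Existence}

By taking direct sums, it is enough to treat a stable $\cP_*E$ of degree $0$ and
rank $r$. Patch the metrics of Proposition~\ref{prop:model} on the ends, the metrics
of (B) near $Z$, and any metric elsewhere. We get an admissible metric $h_0$ with
$|G(h_0)|=O(\varphi)$, where $\varphi=1/\cosh(cy)$ for some $c>0$.

We check the hypotheses of (D) on $X'=(M\setminus Z)\times S^1$.
Lemma~\ref{lem:liouville} gives (D1). Let $f$ be as in (D2). Since $f$ is bounded,
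the inequality $\Delta f\ge-B\varphi$ extends across $Z\times S^1$. The mean value
inequality bounds $f$ on $\{|y|\le2\}$ by $C(B+\int f\varphi)$. On $\{|y|\ge1\}$ the
function $f+2Bc^{-2}e^{-c|y|}$ is bounded and subharmonic, so it is at most its
supremum on $\{|y|=1\}$. This proves (D2).

An invariant saturated subsheaf of $E$ is a subbundle outside a discrete invariant
set. This set is empty, because $S^1$ acts freely. So the stability of $\cP_*E$ and
Proposition~\ref{prop:degree} show that $(E,h_0)$ is analytically stable. By (D),
there is a metric $h$, mutually bounded with $h_0$, such that
$G(h)=r^{-1}\Tr G(h_0)\cdot\mathrm{id}$ and $F(h)$ is bounded on the ends.

The function $\Tr G(h_0)$ vanishes near $Z$ and decays exponentially, together with
its first derivatives. Its integral is $0$ by Proposition~\ref{prop:degree}. The
Green function of $M$ is $|y|/(2\Vol T)$ plus an integrable function. So convolution
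with it gives a bounded smooth solution on $M$ of
\[
 \Delta f=4(1+|\lambda|^2)\,r^{-1}\Tr G(h_0).
\]
By the Schauder estimates, the second derivatives of $f$ are bounded. Now
\[
 G(he^f)=G(h)-\frac{\Delta f}{4(1+|\lambda|^2)}\,\mathrm{id}=0,
\]
so $he^f$ defines a monopole, and its curvature is bounded on the ends. It is
mutually bounded with $h_0$. Therefore it has Dirac type singularities by (B), and it
induces $\cP_*E$. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{CH} B. Charbonneau and J. Hurtubise,
\emph{Singular Hermitian-Einstein monopoles on the product of a circle and a
Riemann surface}, Int. Math. Res. Not. (2011), 175--216.

\bibitem{CN} C. Cornut and M.-H. Nicole,
\emph{Cristaux et immeubles}, arXiv:1206.2963.

\bibitem{DK} S. K. Donaldson and P. B. Kronheimer,
\emph{The geometry of four-manifolds}, Oxford University Press, 1990.

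\bibitem{FFO} O. Fujino, T. Fujisawa and T. Ono,
\emph{Notes on acceptable bundles I}, arXiv:2511.00760.

\bibitem{GI} O. Goldman and N. Iwahori,
\emph{The space of $\mathfrak p$-adic norms}, Acta Math. 109 (1963), 137--177.

\bibitem{JT} A. Jaffe and C. Taubes,
\emph{Vortices and monopoles}, Birkh\"auser, 1980.

\bibitem{M1} T. Mochizuki,
\emph{Doubly periodic monopoles and $q$-difference modules}, arXiv:1902.03551.

\bibitem{M2} T. Mochizuki,
\emph{Kobayashi-Hitchin correspondence for analytically stable bundles},
Trans. Amer. Math. Soc. 373 (2020), 551--596. Numbering as in arXiv:1712.08978.

\bibitem{M3} T. Mochizuki,
\emph{Periodic monopoles and difference modules}, arXiv:1712.08981.

\bibitem{M4} T. Mochizuki,
\emph{Asymptotic behaviour and the Nahm transform of doubly periodic instantons
with square integrable curvature}, arXiv:1303.2394.

\bibitem{MY} T. Mochizuki and M. Yoshino,
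\emph{Some characterizations of Dirac type singularity of monopoles},
Comm. Math. Phys. 356 (2017), 613--625. Numbering as in arXiv:1702.06268.

\bibitem{S1} C. T. Simpson,
\emph{Constructing variations of Hodge structure using Yang-Mills theory and
applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

\bibitem{S2} C. T. Simpson,
\emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990),
713--770.

\bibitem{U} K. K. Uhlenbeck,
\emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982),
31--42.

\end{thebibliography}

\end{document}
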